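\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm,indentfirst}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Optimal uniform regularity for Lotka-Volterra type systems with strong competition and asymmetric coefficients via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of the competition system
\[
-\Delta u_i=f_i(x,u_i)-u_i^{p_i}\sum_{j\neq i}a_{ij}\beta_{ij}u_j^{p_j}\quad\text{in }\Omega\subseteq\mathbb{R}^N,\qquad 1\le i\le k,
\]
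where $p_i\ge1$, $\beta_{ij}=\beta_{ji}>0$, and the positive coefficients $a_{ij}$ need not be symmetric. Z.~Zhang proved that uniformly bounded solutions satisfy interior and global Lipschitz bounds independent of the $\beta_{ij}$. We give a short elementary proof of both theorems. First, a maximum principle for a function of two points bounds the competition terms. Next, comparison with a harmonic function gives a Harnack inequality for each density, and a scale invariant gradient estimate follows. No monotonicity formula, blow-up analysis or Liouville theorem is used.
\end{abstract}

\section{Introduction}\label{sec:1}

This paper deals with Lipschitz bounds, uniform in $n$, for weak solutions of
\begin{align}\label{Sys:main}
\left\{
\begin{array}{ll}
-\Delta u_{i,n}=f_{i,n}(x,u_{i,n})-u_{i,n}^{p_i}\sum\limits_{j\neq i}a_{ij}\beta_{ij;n}u_{j,n}^{p_j}&\text{in }\Omega,\\
u_{i,n}>0&\text{in }\Omega,
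\end{array}\right.\qquad 1\le i\le k,
\end{align}
possibly coupled with the Dirichlet condition
\begin{align}\label{Boundary}
u_{i,n}=\varphi_{i,n}\quad\text{on }\partial\Omega .
\end{align}
Here $\Omega$ is a domain in $\mathbb{R}^N$, $N\ge1$, $k\ge2$, $p_i\ge1$, and $a_{ij}>0$, $\beta_{ij;n}=\beta_{ji;n}>0$ for $i\ne j$. We always assume that, for some $m$ independent of $n$,
\begin{align}\label{Condi:bound}
\max_{1\le i\le k}\|u_{i,n}\|_{L^\infty(\Omega)}\le m .
\end{align}
The hypotheses on the data are the following.

\smallskip
\noindent(H1) Each $f_{i,n}:\Omega\times\mathbb{R}^+\to\mathbb{R}$ is a Carath\'eodory function. For every $m>0$ there is $d_m>0$ such that $\|f_{i,n}(\cdot,s)\|_{L^\infty(\Omega)}\le d_m$ for all $i$, $n$ and $0<s\le m$.

\smallskip
\noindent(H2) The $\varphi_{i,n}$ are nonnegative, $\varphi_{i,n}\varphi_{j,n}\equiv0$ for $i\neq j$, and $\|\varphi_{i,n}\|_{C^{1,\mathcal A}(\partial\Omega)}\le\bar m$. The constant $\bar m$ and the non-decreasing modulus $\mathcal A$ are independent of $n$, and $\int_0^1\mathcal A(t)\,dt/t<\infty$.

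\smallskip
The space $C^{1,\mathcal A}$ consists of the $C^1$ functions whose first derivatives have modulus of continuity at most a multiple of $\mathcal A$. We write $\bm u=(u_1,\dots,u_k)$, $B_r=B_r(0)$ and $\|\bm u\|_{\mathrm{Lip}(E)}=\|\bm u\|_{L^\infty(E)}+\|\nabla\bm u\|_{L^\infty(E)}$.

System \eqref{Sys:main} models competing populations when all $p_i=1$, and it occurs with other exponents in the theory of diffusion flames \cite{CR}. As the $\beta_{ij;n}$ diverge, the densities segregate and their limits develop corners along the interfaces. Lipschitz bounds are therefore the best that can hold uniformly.

For two species, a linear combination of the equations eliminates the competition. Uniform Lipschitz bounds are due to Conti, Terracini and Verzini \cite{CTV} when $p_1=p_2=1$. For general exponents, Caffarelli and Roquejoffre \cite{CR} obtained H\"older bounds, and Soave and Zilio \cite{SZ} obtained Lipschitz bounds.

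For three or more species with $p_i=1$, H\"older bounds were proved in \cite{CTV}. Lipschitz bounds under symmetry assumptions on $(a_{ij})$ were found by Wang and Zhang \cite{WZ}, using Kato's inequality, and in \cite{SZ}, using the Caffarelli-Jerison-Kenig monotonicity formula \cite{CJK}. Without symmetry the limiting interfaces can spiral \cite{TVZ}. The general case was settled by Z.~Zhang \cite[Theorems 1.1 and 1.2]{Zhang}, and the following two theorems are due to that author.

\begin{theorem}\label{thm:interior}
Let $\Omega\subseteq\mathbb{R}^N$ be any domain and assume (H1). Let $\bm u_n\in H^1_{\mathrm{loc}}(\Omega;\mathbb{R}^k)\cap C(\Omega;\mathbb{R}^k)$ be weak solutions of \eqref{Sys:main} satisfying \eqref{Condi:bound}. Then $\sup_n\|\bm u_n\|_{\mathrm{Lip}(K)}<\infty$ for every compact set $K\subset\Omega$.
\end{theorem}

\begin{theorem}\label{thm:global}
Let $\Omega\subset\mathbb{R}^N$ be a bounded domain of class $C^2$, or only $C^{1,\mathrm{Dini}}$, and assume (H1) and (H2). Let $\bm u_n\in H^1_{\mathrm{loc}}(\Omega;\mathbb{R}^k)\cap C(\overline\Omega;\mathbb{R}^k)$ be weak solutions of \eqref{Sys:main}-\eqref{Boundary} satisfying \eqref{Condi:bound}. Then $\sup_n\|\bm u_n\|_{\mathrm{Lip}(\Omega)}<\infty$.
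\end{theorem}

The proof in \cite{Zhang} rests on a new monotonicity formula of Alt-Caffarelli-Friedman type, which requires two Poincar\'e type inequalities on the sphere. The formula is applied to a blow-up sequence, chosen by induction on the number of components. A second blow-up treats the boundary. Our aim is to replace all of this by a direct estimate for a single solution of
\begin{align}\label{Sys:single}
\Delta u_i=\sum_{j\ne i}g_{ij}-f_i,\qquad g_{ij}:=b_{ij}u_i^{p_i}u_j^{p_j},\qquad u_i>0,\qquad 1\le i\le k,
\end{align}
where the constants $p_i$, $b_{ij}$ and the measurable functions $f_i$ satisfy
\begin{align}\label{Condi:structure}
1\le p_i\le p,\qquad 0<b_{ij}\le\Lambda b_{ji},\qquad \|f_i\|_{L^\infty}\le d .
\end{align}
Note that $\Lambda\ge1$. Every $\bm u_n$ as above solves such a system, with $b_{ij}=a_{ij}\beta_{ij;n}$ and $f_i=f_{i,n}(\cdot,u_{i,n})$. The values
\begin{align}\label{eq:parameters}
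p=\max_ip_i,\qquad\Lambda=\max_{i\ne j}a_{ij}/a_{ji},\qquad d=d_m
\end{align}
do not depend on $n$.

\begin{theorem}\label{thm:gradient}
Let $\bm u\in C(B_R(x_0);\mathbb{R}^k)$ be a distributional solution of \eqref{Sys:single}-\eqref{Condi:structure} in $B_R(x_0)$. Then
\[
\max_{i}|\nabla u_i(x_0)|\le C\Big(\frac1R\max_{j}\osc_{B_R(x_0)}u_j+dR\Big),\qquad C=C(N,k,p,\Lambda).
\]
\end{theorem}

Theorem \ref{thm:interior} is an immediate consequence. Since only oscillations appear on the right, Theorem \ref{thm:global} then follows by a barrier argument.

The key step is to maximize
\begin{align}\label{def:Phi}
\Phi(x,y):=\log\big(e^{U(x)}-1\big)+\log\big(e^{V(y)}-1\big)-2\log\big(|x-y|+\ell\big),
\end{align}
where $U$ and $V$ are two densities, lowered by suitable paraboloids. If the maximum is large, it must be attained at a point with $x=y$, and there the equations bound the competition term. This leads to an alternative in every small ball $B_r$: one of $u_i,u_j$ is at most $Cr$, or $g_{ij}\le C/r$. Consequently each $u_i$ is within $Cr$ of a positive harmonic function, and classical estimates finish the proof.

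\begin{remark}
(i) The idea of obtaining Lipschitz continuity from a bound on the product of two phases is due to Alt, Caffarelli and Friedman \cite{ACF}. It was extended to bounded right-hand sides in \cite{CJK}. Lemma \ref{lem:two-point} is a pointwise substitute for those integral estimates.

(ii) Doubling the variables with a concave function of $|x-y|$ is the method of Ishii and Lions \cite{IL}. The directions in which we differentiate are those of coupling by reflection \cite{LR}; see also \cite{AC}. Ara\'ujo, Teixeira and Urbano \cite{ATU} used the Ishii-Lions method in place of a monotonicity formula in a two-phase problem for the infinity Laplacian. It is also one ingredient of the uniform estimate of Nascimento, Sobral and Teixeira \cite{NST} for a scalar singular perturbation. Both papers concern a single unknown. We are not aware of an earlier use of \eqref{def:Phi}.

(iii) The cancellation in Lemma \ref{lem:cancel} comes from \cite{CTV}. The barrier argument in Lemma \ref{lem:boundary} is that of \cite[Lemma 5.1]{Zhang}, and we include its proof.
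\end{remark}

Section \ref{sec:2} lists the linear estimates we need and normalizes the problem. Section \ref{sec:3} contains the two-point maximum principle. Theorems \ref{thm:gradient} and \ref{thm:interior} are proved in Section \ref{sec:4}, and Theorem \ref{thm:global} in Section \ref{sec:5}. Unless stated otherwise, $C,C_1,C_2$ are positive constants depending only on $N,k,p,\Lambda$.

\section{Preliminaries}\label{sec:2}

A continuous function with locally bounded Laplacian is of class $C^1$. In particular, so is every continuous solution of \eqref{Sys:single}. The interior estimate uses three further classical facts \cite[Chapters 2 and 3]{GT}, where $w\in C^2(B_r)\cap C(\overline{B_r})$.

\smallskip
\noindent(P1) If $\Delta w\ge-A$ in $B_r$ with $A\ge0$, then $w\le\max_{\partial B_r}w+Ar^2$ in $B_r$.

\noindent(P2) If $w\ge0$ is harmonic in $B_r$, then $w(x)\le 9^Nw(y)$ for $x,y\in B_{r/2}$.

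\noindent(P3) $|\nabla w(0)|\le C(N)\big(r^{-1}\osc_{B_r}w+r\sup_{B_r}|\Delta w|\big)$.

\smallskip
The next lemma records how competition terms cancel.

\begin{lemma}\label{lem:cancel}
Let $\bm u$ solve \eqref{Sys:single}-\eqref{Condi:structure}, let $J\subseteq\{1,\dots,k\}\setminus\{i\}$, and put $w_{i,J}:=\sum_{j\in J}(b_{ij}/b_{ji})u_j$. Then
\[
\Delta u_i\ge-d,\qquad\Delta(u_i-w_{i,J})\le k\Lambda d+\sum_{j\notin J\cup\{i\}}g_{ij}.
\]
\end{lemma}
\begin{proof}
The first inequality is clear. For $j\in J$ we have $\Delta u_j\ge g_{ji}-d$, and hence $(b_{ij}/b_{ji})\Delta u_j\ge g_{ij}-\Lambda d$. Subtract these inequalities from the equation for $u_i$.
\end{proof}

We call $\bm u$ a \emph{normalized solution} if it is smooth in $\overline{B_2}$, solves \eqref{Sys:single}-\eqref{Condi:structure} there with $d=1$, and satisfies $\osc_{\overline{B_2}}u_j\le1$ for every $j$.

\begin{lemma}\label{lem:reduction}
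Theorem \ref{thm:gradient} holds provided that $|\nabla u_i(0)|\le C$ for every normalized solution and every $i$.
\end{lemma}
\begin{proof}
Let $\bm u$ be as in Theorem \ref{thm:gradient}. We may assume that its oscillation is finite. Put $r=R/3$ and take any $A>\max_j\osc_{B_R(x_0)}u_j+dr^2$. The function $\bm v(x)=\bm u(x_0+rx)/A$ solves \eqref{Sys:single} in $B_3$ with coefficients $r^2A^{p_i+p_j-1}b_{ij}$, so the ratios $b_{ij}/b_{ji}$ are unchanged. Its components have oscillation less than $1$, and its source terms $\tilde f_i$ satisfy $\|\tilde f_i\|_{L^\infty}<1$.

Denote the competition terms of this system by $\tilde g_{ij}(\bm v)$, and standard mollification by a superscript $\varepsilon$. In $\overline{B_2}$, the smooth positive function $\bm v^\varepsilon$ solves the same system with source terms
\[
\tilde f_i^{\,\varepsilon}+\sum_{j\ne i}\big[\tilde g_{ij}(\bm v^\varepsilon)-(\tilde g_{ij}(\bm v))^\varepsilon\big].
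\]
Since $\bm v$ is continuous, the brackets tend to zero uniformly in $\overline{B_2}$. Thus $\bm v^\varepsilon$ is a normalized solution for small $\varepsilon$, and $|\nabla v_i^\varepsilon(0)|\le C$. As $\bm v\in C^1$, letting $\varepsilon\to0$ gives $|\nabla u_i(x_0)|\le CA/r$. Now let $A$ decrease to its lower bound.
\end{proof}

\section{A two-point maximum principle}\label{sec:3}

The result of this section concerns two functions whose Laplacians have a common lower bound. It does not involve the system.

\begin{lemma}\label{lem:two-point}
Let $U\in C^2(\overline{B_1(x_0)})$ and $V\in C^2(\overline{B_1(y_0)})$ be at most $2$, positive at the centers of their respective balls, and negative on the boundary spheres. Suppose that
\[
\Delta U\ge g-D\quad\text{in }B_1(x_0),\qquad\Delta V\ge g-D\quad\text{in }B_1(y_0)
\]
for a constant $D>0$ and a function $g\ge0$. Let $\ell>0$ satisfy
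\begin{align}\label{Condi:ell}
|x_0-y_0|\le\ell,\qquad e^4D\ell^2<U(x_0)V(y_0).
\end{align}
Then there is a point $z\in B_1(x_0)\cap B_1(y_0)$ such that
\[
U(z)>0,\qquad V(z)>0,\qquad g(z)\le D+\frac{8}{\ell^2}\min\{1,V(z)\}.
\]
\end{lemma}
\begin{proof}
Put $F=\log(e^U-1)$ and $G=\log(e^V-1)$. The function
\[
\Phi(x,y)=F(x)+G(y)-2\log(|x-y|+\ell)
\]
is defined on the bounded open set $\{U>0\}\times\{V>0\}$ and tends to $-\infty$ at its boundary. It therefore attains its maximum at some point $(\bar x,\bar y)$. Write
\[
\sigma=|\bar x-\bar y|+\ell,\qquad s=1-e^{-U(\bar x)},\qquad t=1-e^{-V(\bar y)},
\]
so that $s,t\in(0,1)$. By $U,V\le2$ and \eqref{Condi:ell},
\begin{align}\label{eq:large}
\frac{e^4st}{\sigma^2}\ge e^{\Phi(\bar x,\bar y)}\ge e^{\Phi(x_0,y_0)}\ge\frac{U(x_0)V(y_0)}{4\ell^2}>\frac{e^4D}{4}.
\end{align}
Below, $U,F$ and their derivatives are evaluated at $\bar x$, and $V,G$ and their derivatives at $\bar y$. The chain rule gives
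\begin{align}\label{eq:chain}
\Delta F=\frac{\Delta U}{s}-(1-s)|\nabla F|^2,\qquad\Delta G=\frac{\Delta V}{t}-(1-t)|\nabla G|^2 .
\end{align}

\textbf{Step 1.} We show that $\bar x=\bar y$. Suppose not, and let $\nu=(\bar x-\bar y)/|\bar x-\bar y|$. Then $\Phi$ is of class $C^2$ near $(\bar x,\bar y)$, and the vanishing of its gradient gives
\[
|\nabla F|=|\nabla G|=2/\sigma .
\]
Along the line $h\mapsto(\bar x+h\xi,\bar y+h\xi)$, with $\xi\perp\nu$, the last term of $\Phi$ is constant. Along $h\mapsto(\bar x+h\nu,\bar y-h\nu)$ it equals $-2\log(\sigma+2h)$ for small $|h|$. The second derivative test on these lines yields
\[
F_{\xi\xi}+G_{\xi\xi}\le0,\qquad F_{\nu\nu}+G_{\nu\nu}+\frac{8}{\sigma^2}\le0 .
\]
Sum over an orthonormal basis containing $\nu$, and use \eqref{eq:chain} and $\Delta U,\Delta V\ge-D$:
\[
0\ge\Delta F+\Delta G+\frac8{\sigma^2}=\frac{\Delta U}{s}+\frac{\Delta V}{t}+\frac{4(s+t)}{\sigma^2}\ge(s+t)\Big(\frac4{\sigma^2}-\frac{D}{st}\Big).
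\]
The right-hand side is positive by \eqref{eq:large}, a contradiction.

\textbf{Step 2.} Let $z=\bar x=\bar y$. For $x$ near $z$, the inequality $\Phi(x,z)\le\Phi(z,z)$ gives
\[
F(x)-F(z)\le2\log\big(1+|x-z|/\ell\big)\le2|x-z|/\ell .
\]
Hence $|\nabla F|\le2/\ell$, and likewise $|\nabla G|\le2/\ell$. Since $\Phi(x,x)\le\Phi(z,z)$, the function $F+G$ has a local maximum at $z$. By \eqref{eq:chain},
\[
0\ge\Delta F+\Delta G\ge(g(z)-D)\Big(\frac1s+\frac1t\Big)-\frac8{\ell^2}.
\]
Thus $g(z)\le D+8t/\ell^2$, and $t\le\min\{1,V(z)\}$ completes the proof.
\end{proof}

\begin{remark}
If $\{U>0\}$ and $\{V>0\}$ are disjoint, no such point $z$ exists. Taking $\ell=|x_0-y_0|$, we conclude that $U(x_0)V(y_0)\le e^4D|x_0-y_0|^2$. This is the pointwise counterpart of the product bounds in \cite{ACF,CJK}.
\end{remark}

\section{Uniform interior Lipschitz bounds}\label{sec:4}

Until the proof of Theorem \ref{thm:gradient} is complete, $\bm u$ is a normalized solution. We set
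\[
\bar u_i:=\min\{u_i,1\},\qquad D:=4N+1,\qquad c:=\frac{1}{3e^2\sqrt D}.
\]

\subsection{A bound for the competition terms}

We first estimate the competition term, with its two factors evaluated at possibly different points.

\begin{lemma}\label{lem:competition}
Let $i\ne j$, and let $x_0,y_0\in\overline{B_1}$ satisfy $|x_0-y_0|\le c\sqrt{\bar u_i(x_0)\bar u_j(y_0)}$. Then
\[
b_{ij}\,u_i(x_0)^{p_i}u_j(y_0)^{p_j}\le\frac{C_1}{\bar u_i(x_0)}.
\]
In particular, $g_{ij}\le C_1/\bar u_i$ in $\overline{B_1}$.
\end{lemma}
\begin{proof}
Denote the left-hand side by $Q$. Put $\lambda=\bar u_i(x_0)$, $\mu=\bar u_j(y_0)$, $\ell=c\sqrt{\lambda\mu}$ and
\begin{align*}
U(x)&=u_i(x)-u_i(x_0)+\lambda/2-2|x-x_0|^2,\qquad x\in\overline{B_1(x_0)},\\
V(y)&=u_j(y)-u_j(y_0)+\mu/2-2|y-y_0|^2,\qquad y\in\overline{B_1(y_0)}.
\end{align*}
Since the oscillations of $u_i$ and $u_j$ are at most $1$, these functions are at most $3/2$ and are negative on the boundary spheres. Both $g_{ij}$ and $g_{ji}$ are at least $g:=g_{ij}/\Lambda$, so $\Delta U,\Delta V\ge g-D$. Moreover,
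\[
e^4D\ell^2=\lambda\mu/9<\lambda\mu/4=U(x_0)V(y_0).
\]
Let $z$ be the point given by Lemma \ref{lem:two-point}. From $U(z),V(z)>0$ we get
\[
u_i(z)>u_i(x_0)/2,\qquad\tau:=2u_j(z)/u_j(y_0)>1 .
\]
As $p_j\ge1$, it follows that $g_{ij}(z)\ge2^{-p_i-p_j}\tau^{p_j}Q\ge4^{-p}\tau Q$.

We also have $\min\{1,V(z)\}\le\mu\tau$. This is clear if $\mu=1$. Otherwise $\mu=u_j(y_0)$, and $V(z)\le u_j(z)\le\mu\tau$. Therefore
\[
\frac{\tau Q}{4^p\Lambda}\le g(z)\le D+\frac{8\mu\tau}{c^2\lambda\mu}\le\Big(D+\frac8{c^2}\Big)\frac\tau\lambda .
\]
Dividing by $\tau$ proves the estimate. The last assertion is the case $x_0=y_0$.
\end{proof}

\subsection{A Harnack inequality and the gradient estimate}

Next, we show that each density satisfies the Harnack inequality up to an error proportional to the radius.

\begin{lemma}\label{lem:harnack}
There is $C_2\ge1$ such that, for every $i$ and every $0<r\le c/2$,
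\[
u_i(x)\le C_2\big(u_i(y)+r\big),\qquad\forall x,y\in B_{r/2}.
\]
\end{lemma}
\begin{proof}
Let $J$ be the set of indices $j$ for which $\max_{\overline{B_r}}u_j\le2r/c$. The assertion is trivial if $i\in J$, so assume that $i\notin J$.

Let $j\notin J\cup\{i\}$, and let $x_0,y_0$ be maximum points of $u_i,u_j$ in $\overline{B_r}$. Since $2r/c\le1$, both $\bar u_i(x_0)$ and $\bar u_j(y_0)$ are at least $2r/c$. As $|x_0-y_0|\le2r$, Lemma \ref{lem:competition} applies and gives
\[
g_{ij}\le b_{ij}\,u_i(x_0)^{p_i}u_j(y_0)^{p_j}\le C/r\quad\text{in }B_r .
\]
By the definition of $J$ and Lemma \ref{lem:cancel}, the function $w=w_{i,J}$ then satisfies
\[
0\le w\le Cr,\qquad\Delta(u_i-w)\le C/r\quad\text{in }\overline{B_r}.
\]
Let $H>0$ be the harmonic function in $B_r$ that equals $u_i$ on $\partial B_r$. Applying (P1) to $u_i-H$ and to $H-u_i+w$, we obtain
\[
u_i-H\le r^2,\qquad H-u_i\le H-u_i+w\le Cr\quad\text{in }B_r .
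\]
Hence $|u_i-H|\le Cr$ in $B_r$, and the result follows from (P2) applied to $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
By Lemma \ref{lem:reduction}, it suffices to bound $|\nabla u_i(0)|$ for a normalized solution. Put
\[
\rho=\bar u_i(0)\in(0,1],\qquad r=\rho\min\Big\{\frac c2,\frac1{2C_2}\Big\}.
\]
Lemma \ref{lem:harnack} with $x=0$ gives $u_i\ge\rho/C_2-r\ge\rho/(2C_2)$ in $B_{r/2}$, and the same lower bound holds for $\bar u_i$. By Lemma \ref{lem:competition},
\[
|\Delta u_i|\le1+\sum_{j\ne i}g_{ij}\le C/\rho\quad\text{in }B_{r/2}.
\]
Furthermore, $\osc_{B_{r/2}}u_i\le2C_2\rho$. If $\rho=1$, this follows from the normalization. If $\rho<1$, then $\rho=u_i(0)$, and it follows from Lemma \ref{lem:harnack} with $y=0$. Now (P3) in $B_{r/2}$ yields
\[
|\nabla u_i(0)|\le C\Big(\frac\rho r+\frac r\rho\Big)\le C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
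Choose $R>0$ such that $B_R(x)\subseteq\Omega$ for all $x\in K$. Theorem \ref{thm:gradient}, with the parameters \eqref{eq:parameters}, gives $|\nabla u_{i,n}(x)|\le C(m/R+d_mR)$ for all $x\in K$, $i$ and $n$.
\end{proof}

\section{Uniform global Lipschitz bounds}\label{sec:5}

In this section the assumptions of Theorem \ref{thm:global} are in force. We need one more linear fact, the boundary Lipschitz estimate for the Poisson equation; see, for instance, the first main theorem of \cite{LZ}.

\smallskip
\noindent(P4) Let $A\ge0$ be a constant and $\psi\in C^{1,\mathcal A}(\partial\Omega)$. The solution $\Psi\in C^2(\Omega)\cap C(\overline\Omega)$ of $-\Delta\Psi=A$ in $\Omega$, $\Psi=\psi$ on $\partial\Omega$, satisfies
\[
|\Psi(x)-\Psi(y)|\le C(\Omega,\mathcal A)\big(A+\|\psi\|_{C^{1,\mathcal A}(\partial\Omega)}\big)|x-y|,\qquad\forall x\in\overline\Omega,\ y\in\partial\Omega .
\]

\begin{lemma}\label{lem:boundary}
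There is $M_1$ independent of $n$ such that
\[
|u_{i,n}(x)-u_{i,n}(y)|\le M_1|x-y|,\qquad\forall x\in\overline\Omega,\ y\in\partial\Omega,\ 1\le i\le k .
\]
\end{lemma}
\begin{proof}
We drop the index $n$ and put $\widehat u_i=u_i-\sum_{j\ne i}(a_{ij}/a_{ji})u_j$. Let $v$ be either $u_i$ or $-\widehat u_i$. Lemma \ref{lem:cancel}, with $J=\{1,\dots,k\}\setminus\{i\}$, gives $\Delta v\ge-k\Lambda d_m$. By (H2), $\|v\|_{C^{1,\mathcal A}(\partial\Omega)}\le k\Lambda\bar m$. Let $\Psi$ be as in (P4), with $A=k\Lambda d_m$ and $\psi=v|_{\partial\Omega}$. The maximum principle gives $v\le\Psi$, and so
\[
v(x)-v(y)\le\Psi(x)-\Psi(y)\le M_1|x-y|
\]
with $M_1$ independent of $n$.

The choice $v=u_i$ is the required upper bound. The lower bound is trivial if $u_i(y)=0$. If $u_i(y)>0$, the other components vanish at $y$ by (H2), so $\widehat u_i(y)=u_i(y)$. Since $u_i\ge\widehat u_i$, the choice $v=-\widehat u_i$ gives
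\[
u_i(x)-u_i(y)\ge\widehat u_i(x)-\widehat u_i(y)\ge-M_1|x-y|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $x\in\Omega$ and $R=\dist(x,\partial\Omega)$, and choose $y\in\partial\Omega$ with $|x-y|=R$. By Lemma \ref{lem:boundary}, $|u_{j,n}-u_{j,n}(y)|\le2M_1R$ in $B_R(x)$ for every $j$. Hence every component has oscillation at most $4M_1R$ in this ball. Theorem \ref{thm:gradient} gives
\[
|\nabla u_{i,n}(x)|\le C\big(4M_1+d_m\operatorname{diam}\Omega\big)
\]
for all $x\in\Omega$, $i$ and $n$. Together with \eqref{Condi:bound}, this proves the theorem.
\end{proof}

\end{document}
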